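\documentclass[pre,tighten]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\E}{\mathsf{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sg}{\widehat{\sigma}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Simple shear flow in granular suspensions of hard spheres: Ignition at finite shear rate and discontinuous shear thickening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Boltzmann equation for a dilute suspension of elastic or inelastic hard spheres under simple shear flow is analyzed without any moment closure or model collision operator. The gas phase acts through a drag force and a Langevin noise. Steady states with finite moments of all degrees are shown to exist at every shear rate. Inelastic Maxwell models, the BGK model and Grad's method all predict a low-temperature (quenched) state up to a reduced shear rate of order $n^{-1/3}$, where $n$ is the density. We prove that this prediction fails for hard spheres in every dimension $d\geq2$. Above a shear rate that does not depend on $n$, every steady state is ignited, and its reduced temperature and viscosity are at least of order $n^{-2}$. The cause is a self-sustained cascade of fast particles, whose linear equation gives the only shear rates at which the transition can occur as $n\to0$. Finally, for large $d$ we prove that the flow curve is $S$-shaped, with at least three steady states over an interval of shear rates. This establishes discontinuous shear thickening for the hard-sphere Boltzmann equation itself in high dimension. Multiplicity for $d=3$ is not proved.
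\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A dilute gas-solid suspension under shear can be found in two very different states. In the \emph{quenched} state the grains follow the gas and seldom collide. In the \emph{ignited} state collisions are frequent, and the granular temperature and viscosity are larger by orders of magnitude. The transition was discovered by Tsao and Koch \cite{TK95} and studied further in Refs.\ \cite{SMTK96,SA17}. Hayakawa and Takada \cite{HT19} included the thermal noise of the gas and identified the transition with discontinuous shear thickening, that is, with an $S$-shaped flow curve (see also Ref.\ \cite{HTG17}).

All these theories assume a form for the velocity distribution. G\'omez Gonz\'alez and Garz\'o \cite{GG19,GG24} avoided that assumption by changing the collision operator. They obtained the exact rheology of inelastic Maxwell models (IMM) and of a BGK-type model, and found $S$-shaped curves in both. They also showed that the fourth-degree moments of IMM become unphysical on part of the curve \cite{GG19}. In both models, however, the collision rate of a grain does not depend on its speed, so it is not clear which conclusions hold for hard spheres.

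The rigorous literature known to us does not answer this question. Steady or self-similar sheared solutions have been constructed at small shear rates, for thermostatted elastic gases \cite{DL22} and for nearly elastic Maxwell molecules \cite{CCDL25}. Bounds on the tails of steady hard-sphere solutions, assumed to exist, were derived in Ref.\ \cite{BGP04}.

The goal of this paper is to treat the suspension of Ref.\ \cite{GG19} with the true hard-sphere operator, at arbitrary shear rate and coefficient of restitution. Two features of the models are confirmed: the rheology of the quenched state in the dilute limit and, in high dimension, the $S$ shape. Two others are not. No moment diverges along the hard-sphere flow curve constructed below. More importantly, the quenched state disappears at a shear rate that stays bounded as the density vanishes, whereas in the models this shear rate diverges.

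The reason is simple. A fast grain that hits a slow one gives both a velocity along the gradient, and the shear then accelerates both. Their collision rate grows with their speed, so above a threshold speed each collision triggers on average more than one further collision. The noise always supplies a few such grains. Lowering the density makes them rarer, but does not reduce their multiplication factor.

Several tools are borrowed. The counting of generations is the usual criticality argument for branching processes \cite{H63}. The linear equation for fast grains in a background at rest was used, without shear, by Ben-Naim and Machta \cite{BM05}. The moment estimates are of Povzner type \cite{P62,BGP04}. The existence proof combines a fixed-point construction, as in the unsheared problem \cite{GPV04}, with Browder's continuation theorem \cite{B60}.

Section \ref{sec2} introduces the equation and its flow curve. Section \ref{sec3} shows that all steady states are ignited at large shear rates, and section \ref{sec4} deals with the dilute limit. The $S$ shape is proved in section \ref{sec5}. Section \ref{sec6} discusses the results and their limits, and the existence proof is given in two appendices.

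\section{Boltzmann equation for sheared suspensions of hard spheres}
\label{sec2}

\subsection{Steady states}

Consider spheres of mass $m$, diameter $\sigma$, number density $n$ and coefficient of restitution $\alpha\in[0,1]$ in $d\geq2$ dimensions. The gas has temperature $T_{\rm ex}$ and drag coefficient $\gamma$. At shear rate $a^*\gamma$, the steady distribution of peculiar velocities obeys \cite{HT19,GG19}
\begin{equation}
-a^*\gamma V_y\frac{\partial f}{\partial V_x}-\gamma\frac{\partial}{\partial \mathbf V}\cdot\mathbf Vf-\frac{\gamma T_{\rm ex}}{m}\frac{\partial^2f}{\partial V^2}=J[f,f],
\label{BE}
\end{equation}
where $J$ is the hard-sphere collision operator. From now on we write $a$ for $a^*$ and set
\begin{equation}
\beta=\frac{1+\alpha}{2},\qquad \lambda=\frac{d+1}{2},\qquad
\ep=\frac{\pi^{(d-1)/2}}{\Gamma\left(\frac{d+3}{2}\right)}\frac{n\sigma^{d-1}}{\gamma}\sqrt{\frac{T_{\rm ex}}{m}} .
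\end{equation}
The dilute limit is $\ep\to0$. We use the scaled velocity $v=\ep\sqrt{m/T_{\rm ex}}\,\mathbf V$ and denote its probability distribution by $F$. In these units a pair with relative velocity $g=v-w$ collides at rate $\lambda|g|$, and the outgoing velocities are
\begin{equation}
v'=v-\beta q,\qquad w'=w+\beta q,\qquad q=(g\cdot\sg)\sg .
\end{equation}
The unit vector $\sg$ has probability density proportional to $|g\cdot\sg|$, and $\E$ denotes the average over it. Averages over $F(dv)$ and $F(dv)F(dw)$ are written $\av{\cdot}$ and $\avv{\cdot}$, and $m_k=\av{|v|^k}$. The weak form of Eq.\ \eqref{BE} is
\begin{equation}
\av{\T\phi+\ep^2\nabla^2\phi}+\tfrac12\avv{K\phi}=0,
\label{W}
\end{equation}
where
\begin{equation}
\T\phi=-av_y\partial_{v_x}\phi-v\cdot\nabla\phi,\qquad
K\phi(v,w)=\lambda|g|\,\E\left[\phi(v')+\phi(w')-\phi(v)-\phi(w)\right].
\end{equation}

A \emph{steady state} is a probability measure $F$, even in $v$ and with all moments finite, that satisfies Eq.\ \eqref{W} for every $\phi\in C_c^2$. By a cutoff, the equation then holds for $C^2$ functions whose derivatives grow polynomially. The reduced temperature, pressure tensor and viscosity of Ref.\ \cite{GG19} are
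\begin{equation}
\theta=\frac{T}{T_{\rm ex}}=\frac{m_2}{d\ep^2},\qquad P^*_{ij}=\frac{\av{v_iv_j}}{\ep^2},\qquad \eta^*=-\frac{P^*_{xy}}{a}.
\end{equation}
The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Collisional averages and moment equations}

The ratio $|q|^2/|g|^2$ has the Beta$(1,\frac{d-1}{2})$ distribution, with mean $1/\lambda$ and second moment $8/[(d+1)(d+3)]$. By symmetry around $g$,
\begin{equation}
\lambda\E q=g,\qquad \lambda\E\, q_iq_j=\frac{3g_ig_j+|g|^2\delta_{ij}}{d+3}.
\label{q12}
\end{equation}
Since $|g-w'+w|^2+|\beta q|^2\leq|g|^2$, collisions do not create energy. The choice $\phi=|v|^2$ gives the energy balance
\begin{equation}
-a\av{v_xv_y}=m_2-d\ep^2+\frac{1-\alpha^2}{8}\avv{|g|^3}.
\label{energy}
\end{equation}
Because $|v-w|+|v+w|\geq2\max(|v|,|w|)$ and $F$ is even, the function $\nu(v)=\int|v-w|F(dw)$ satisfies
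\begin{equation}
\max(|v|,m_1)\leq\nu(v)\leq|v|+m_1 .
\label{nu}
\end{equation}
In particular $\avv{|g|^3}\geq m_2^{3/2}$. Using $|v_xv_y|\leq|v|^2/2$ in Eq.\ \eqref{energy}, we get
\begin{equation}
m_2\leq\max\left\{d\ep^2,\ \frac{16a^2}{(1-\alpha^2)^2}\right\}\qquad(\alpha<1).
\label{upper}
\end{equation}

For $k\geq3$, the inequality $|g-\beta q|^2+|\beta q|^2\leq|g|^2$ implies $\E[|g-\beta q|^k+|\beta q|^k]=(1-\kappa_k)|g|^k$ with $\kappa_k>0$, as both vectors are almost surely nonzero. Write $v'=w+(g-\beta q)$ and $w'=w+\beta q$, expand for $|w|\leq|v|$, and symmetrize. This gives Povzner's inequality
\begin{equation}
\E\left[|v'|^k+|w'|^k\right]\leq(1-\kappa_k)\left(|v|^k+|w|^k\right)+C_k\left(|v|^{k-1}|w|+|v||w|^{k-1}\right).
\label{povzner}
\end{equation}
Take $\phi=|v|^k$ in Eq.\ \eqref{W}, and use Eq.\ \eqref{nu} and the log-convexity bound $m_{k-1}m_2\leq m_km_1$. The result is
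\begin{equation}
m_{k+1}\leq C_k\left[(a+m_1)m_k+\ep^2m_{k-2}\right],\qquad k\geq3,
\label{moments}
\end{equation}
where $C_k$ depends only on $k$, $d$ and $\alpha$.

\subsection{The flow curve}

\begin{theorem}
\label{th1}
Let $d\geq2$, $\alpha\in[0,1]$, $\ep>0$ and $\bar a>0$. There is a compact connected set of pairs $(a,F)$, with $F$ a steady state at shear rate $a$, that contains a point for every $a\in[0,\bar a]$. The topology is that of weak convergence, and $m_1$ is continuous on this set.
\end{theorem}

The proof is in Appendices \ref{appA} and \ref{appB}. We call such a set a \emph{flow curve}. All moments are finite on it, so it has no singular region like that of IMM.

For comparison, IMM, the BGK model and Grad's method all give \cite{GG19,HT19}
\begin{equation}
a^2=\frac d2\,\frac{\sqrt\theta\,\zeta^*+2(1-\theta^{-1})}{\sqrt\theta\,(\nu^*-\zeta^*)+2\theta^{-1}}\left(2+\sqrt\theta\,\nu^*\right)^2,
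\label{model}
\end{equation}
with coefficients $\nu^*>\zeta^*\geq0$ proportional to $\ep$. As $\ep\to0$ this equation has, for \emph{every} $a$, a solution $\theta\to1+a^2/2d$. That branch ends only when the two terms of the denominator are comparable, at $\theta\sim\ep^{-2/3}$ and $a\sim\ep^{-1/3}$. We show next that hard spheres behave differently.

\section{Absence of quenched states at large shear rates}
\label{sec3}

\begin{theorem}
\label{th2}
There are constants $a_+$ and $c_+>0$, depending only on $d$, such that every steady state with $\alpha\in[0,1]$, $\ep\leq1$ and $a\geq a_+$ satisfies
\begin{equation}
m_1\geq c_+a,\qquad \theta\geq\frac{c_+^2a^2}{d\ep^2},\qquad \eta^*\geq\frac{c_+^2}{2\ep^2}.
\end{equation}
\end{theorem}

The last two bounds follow from the first, from $m_2\geq m_1^2$ and from Eq.\ \eqref{energy}, provided $a_+^2\geq2d/c_+^2$. For $\alpha<1$, Eq.\ \eqref{upper} shows that the order $a^2/\ep^2$ of the temperature is exact. The first bound is proved by counting the collisions of fast grains.

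\subsection{Balance of collisions}

Fix $r>0$ and let $\Omega=\{|v|>r\}$. Let $X_t$ be the diffusion with generator $\T+\ep^2\nabla^2$, started at $u$ and killed at rate $\lambda\nu(X_t)$. Let $p(u)$ be the probability that it is killed inside $\Omega$. In other words, $p(u)$ is the probability that a grain leaving a collision with velocity $u$ is fast at its next collision. We claim that
\begin{equation}
\av{\nu\one_\Omega}\geq\tfrac12\avv{|g|\,\E[p(v')+p(w')]}.
\label{count}
\end{equation}

To prove this, put $\mathcal G=\T+\ep^2\nabla^2-\lambda\nu$ and write Eq.\ \eqref{W} as
\[
-\av{\mathcal G\phi}=\tfrac\lambda2\avv{|g|\,\E[\phi(v')+\phi(w')]}.
\]
Take $\xi\in C_c^\infty$ with $0\leq\xi\leq\one_\Omega$, and solve $\mathcal G\phi_R=-\lambda\nu\xi$ in the ball of radius $R$ with zero boundary values. Since $\nu$ is Lipschitz, $\phi_R$ is $C^2$. By the Feynman--Kac formula it is nonnegative and increases to $p$ as $R\uparrow\infty$ and $\xi\uparrow\one_\Omega$. Let $\chi$ be smooth and convex, vanishing near $0$, with $0\leq\chi'\leq1$. Then $\chi(\phi_R)\in C_c^2$, and $s\chi'(s)\geq\chi(s)$ gives $\mathcal G\chi(\phi_R)\geq-\lambda\nu\one_\Omega$. Using $\chi(\phi_R)$ as test function and letting $\chi(s)\uparrow s$ proves Eq.\ \eqref{count}.

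The noise makes $p$ positive everywhere, and $F\neq\delta_0$ by Eq.\ \eqref{energy}. Hence Eq.\ \eqref{count} implies
\begin{equation}
\av{\nu\one_\Omega}>0\qquad\text{for every } r.
\label{seed}
\end{equation}

\subsection{Multiplication of fast grains}

The variable $q_y/|g|$ is a nonconstant quadratic form in $\sg$, so it has no atoms. By compactness in the direction of $g$, there is $s=s(d)>0$ such that it falls in any given interval of length $8s$ with probability at most $1/10$. Since $\beta\geq1/2$, it follows that
\begin{equation}
|g|\geq r/2\quad\Longrightarrow\quad \Pr(|v_y'|\geq sr)\geq\tfrac9{10},\quad \Pr(|w_y'|\geq sr)\geq\tfrac9{10}.
\label{scatter}
\end{equation}
Now choose
\[
\mu=\frac{s}{660\lambda},\qquad N=\frac{11}{s}+\frac{\ln30}{\lambda\mu},\qquad r=\mu a,\qquad \tau=\frac Na,
\]
and suppose that $m_1\leq r/10$. We show that, for $a$ large,
\begin{equation}
p(u)\geq\tfrac9{10}\qquad\text{whenever } |u_y|\geq sr .
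\label{pbound}
\end{equation}

The diffusion is $X_t=u_t+\ep Z_t$, where $u_t=e^{-t}(u-atu_ye_x)$ and $Z_t$ does not depend on $u$. For $a\geq N$, Gronwall's lemma gives $\sup_{t\leq\tau}|Z_t|\leq\sqrt2e^{2N}\sup_{t\leq1}|W_t|$, with $W$ a Brownian motion. So there is $a_+(d)\geq N$ such that, for $a\geq a_+$ and $\ep\leq1$, the event $\ep\sup_{t\leq\tau}|Z_t|\leq r$ has probability at least $29/30$.

On this event, $X_t\notin\Omega$ with $t\leq\tau$ forces $|u_x-atu_y|\leq2er$. The path therefore spends at most a time $11/(as)$ outside $\Omega$ before $\tau$. Outside $\Omega$ the killing rate is at most $2\lambda r$, so the probability of being killed there before $\tau$ is at most $22\lambda\mu/s=1/30$. Inside $\Omega$ the rate is at least $\lambda r$, so the probability of surviving until $\tau$ is at most $e^{-\lambda\mu(N-11/s)}=1/30$. This proves Eq.\ \eqref{pbound}.

In Eq.\ \eqref{count} we keep only the collisions in which one speed exceeds $r$ and the other is at most $r/2$. Equations \eqref{scatter} and \eqref{pbound} give
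\[
\av{\nu\one_\Omega}\geq2\left(\tfrac9{10}\right)^2\avv{|g|\one_{|v|>r}\one_{|w|\leq r/2}} .
\]
By Markov's inequality and Eq.\ \eqref{nu}, the remaining partners contribute
\[
\avv{|g|\one_{|v|>r}\one_{|w|>r/2}}\leq\av{\one_\Omega(2m_1|v|/r+m_1)}\leq\tfrac3{10}\av{\nu\one_\Omega}.
\]
Thus $\av{\nu\one_\Omega}\geq1.62\times0.7\,\av{\nu\one_\Omega}=1.134\,\av{\nu\one_\Omega}$, which contradicts Eq.\ \eqref{seed}. Therefore $m_1>\mu a/10$, and Theorem \ref{th2} holds with $c_+=\mu/10$. \hfill$\square$

\section{Dilute limit. The collision cascade}
\label{sec4}

When almost all grains are at rest, the fast ones obey a linear equation. For $\phi(0)=0$ let
\begin{equation}
L\phi(v)=K\phi(v,0)=\lambda|v|\,\E\left[\phi(v-\beta q)+\phi(\beta q)-\phi(v)\right],\qquad g=v .
\end{equation}
We call $a$ \emph{critical} if there is a nonzero measure $G\geq0$ on $\mathbb R^d\setminus\{0\}$, with $\int|v|^kdG<\infty$ for all $k\geq4$, such that
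\begin{equation}
\int(\T+L)\phi\;dG=0\qquad\text{for all }\phi\in C_c^2(\mathbb R^d\setminus\{0\}).
\label{cascade}
\end{equation}
Such a $G$ is a cascade that sustains itself with no source. By a cutoff and dominated convergence, Eq.\ \eqref{cascade} extends to smooth $\phi$ that vanish to fourth order at the origin and have derivatives of polynomial growth. Let $\mathcal C$ be the set of critical shear rates and $a_c=\inf\mathcal C$. Both depend on $d$ and $\alpha$ but not on the density.

\begin{theorem}
\label{th3}
Let $d\geq2$ and $\alpha\in[0,1]$.

(i) Let $I\subset[0,\infty)$ be compact and disjoint from $\mathcal C$. There are $\delta\in(0,1)$, $C$ and $\ep_0>0$ such that every steady state with $a\in I$ and $\ep\leq\ep_0$ is either quenched, $m_4\leq C\ep^4$, or satisfies $m_1>\delta$. In the second case $\theta\geq\delta^2/(d\ep^2)$.

(ii) The quenched states satisfy
\begin{equation}
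\theta=1+\frac{a^2}{2d}+O(\ep),\qquad P^*_{xy}=-\frac a2+O(\ep),\qquad P^*_{xx}-P^*_{yy}=\frac{a^2}{2}+O(\ep).
\label{quenched}
\end{equation}

(iii) If $a'<a_c$ and $\ep$ is small enough, a quenched state exists for every $a\leq a'$.

(iv) $2\leq a_c\leq a_+$.
\end{theorem}

\subsection{Intermediate temperatures}

If (i) were false, there would be a sequence of steady states with $\ep\to0$, $m_1\to0$, $m_4/\ep^4\to\infty$, and shear rates converging to some $a_\infty\in I$. We show that $a_\infty$ is then critical. Along the sequence, $\ep^2m_2\leq\ep^2m_4^{1/2}=o(m_4)$.

The function $\psi=|v|^2+a^2v_y^2$ satisfies $\T\psi=-2av_xv_y-2\psi\leq-\psi$. Taking $\phi=\psi^2$ in Eq.\ \eqref{W} gives $m_4\leq C(\ep^2m_2+m_5)$, and hence $m_5\geq c\,m_4$. In the other direction, Eq.\ \eqref{moments}, the bound $m_3\leq m_2+m_4$ and induction give $m_k\leq C_km_4$ for all $k\geq4$.

A subsequence of the measures $F/m_4$ therefore converges vaguely on $\mathbb R^d\setminus\{0\}$ to a measure $G$ with $\int|v|^kdG\leq C_k$ for $k\geq4$. The regions $|v|<\rho$ and $|v|>R$ contribute at most $\rho$ and $C_6/R$ to $m_5/m_4$. Hence $\int|v|^5dG\geq c$ and $G\neq0$.

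Let $\phi\in C_c^2$ vanish for $|v|<2\rho$, and divide Eq.\ \eqref{W} by $m_4$. The transport term converges to $\int\T\phi\,dG$, and the diffusion term is $O(\ep^2)$. The function $K\phi$ is continuous and bounded by $C(|v|+|w|)$, and there are three kinds of pairs.

If both speeds are below $\rho$, then $K\phi=0$, because collisions do not create energy. If both are at least $\rho$, the contribution is at most $Cm_1/\rho^4\to0$. The remaining pairs contribute $m_4^{-1}\avv{K\phi\,\one_{|v|\geq\rho}\one_{|w|<\rho}}$. Since $m_1\to0$, the law of $w$ tends to $\delta_0$, and the uniform moment bounds control large $v$. This term thus converges to $\int L\phi\,dG$.

So $G$ satisfies Eq.\ \eqref{cascade} at $a_\infty$, which is a contradiction. This proves (i).

\subsection{The quenched branch}

In a quenched state the collisional moments of second degree are $O(m_3)=O(\ep^3)$. The choice $\phi=v_iv_j$ gives
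\[
2P^*_{ij}+a\left(\delta_{ix}P^*_{yj}+\delta_{jx}P^*_{iy}\right)=2\delta_{ij}+O(\ep),
\]
whose solution is Eq.\ \eqref{quenched}. This proves (ii).

For (iii), apply (i) with $I=[0,a']$. For small $\ep$, quenched states have $m_1\leq C^{1/4}\ep<\delta$, so no steady state with $a\leq a'$ has $m_1=\delta$. At $a=0$, Eq.\ \eqref{energy} gives $m_1^2\leq d\ep^2<\delta^2$. The flow curve with $\bar a=a'$ is connected, so $m_1<\delta$ on all of it, and all its states are quenched.

If $a_c>a_+$, part (iii) with $a'=a_+$ would contradict Theorem \ref{th2}. Finally,
\[
(\T+L)|v|^4\leq(2a-4)|v|^4-\lambda\kappa_4|v|^5
\]
is negative for $a\leq2$ and $v\neq0$, so no $a\leq2$ is critical. This proves (iv). \hfill$\square$

Equation \eqref{quenched} agrees with the limit of Eq.\ \eqref{model}. The models thus describe the quenched state correctly where it exists, but they extend it to shear rates at which hard spheres have no such state.

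\section{Discontinuous shear thickening in high dimension}
\label{sec5}

\begin{theorem}
\label{th4}
There is an absolute constant $A_1\geq1$ with the following property. For every $A_2>A_1$ there is $d_0$ such that, for $d\geq d_0$, $\alpha\in[0,1]$ and $\ep$ small enough, each shear rate $a\in[A_1\sqrt d,A_2\sqrt d]$ carries at least three steady states. They lie on a single flow curve and satisfy, respectively,
\begin{equation}
m_1\leq C\ep,\qquad \delta<m_1<1,\qquad m_1>1,
\end{equation}
with $C$ and $\delta$ independent of $\ep$. The first has $\eta^*=\frac12+O(\ep)$, and the other two have $\eta^*\geq c/\ep^2$.
\end{theorem}

The idea is that two thresholds separate when $d$ is large. A cascade needs $a\gg\sqrt d$ to sustain itself, because a struck grain receives little energy. A gas in which most grains are already moving is heated by the shear as soon as $a/\sqrt d$ is a large constant.

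In the next two subsections all constants are independent of $d$ and $\alpha$. We use the notation
\[
A=a/\sqrt d,\qquad Y=\sqrt d\,v_y,\qquad Y_*=\sqrt d\,w_y,\qquad z=\sqrt d\,q_y .
\]
For the uniform measure on the sphere, the mean of $|e\cdot\sg|^k$ is of order $d^{-k/2}$ for any unit vector $e$. H\"older's inequality and Eq.\ \eqref{q12} then give
\begin{equation}
\E|q|^k+\E|z|^k\leq C_k\left(\frac{|g|}{\sqrt d}\right)^k,\qquad
\lambda\E z=\sqrt d\,g_y,\qquad \lambda\E z^2=\frac{d\,(3g_y^2+|g|^2)}{d+3}.
\label{highd}
\end{equation}

\subsection{Extinction of the cascade}

\begin{lemma}
\label{lem1}
For every $A_2\geq1$ and all sufficiently large $d$, no $a\leq A_2\sqrt d$ is critical. In particular, $a_c/\sqrt d\to\infty$.
\end{lemma}

\begin{proof}
We construct an admissible $\phi$ with $(\T+L)\phi<0$ for $v\neq0$. Constants may depend on $A_2$.

For fixed $B>0$ let $\psi_B=|v|^2+BY^2$, and write $\psi=\psi_{1/2}$. In a collision with a grain at rest, $\psi_B$ changes by
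\[
\Delta=-2\beta BYz+\left[\beta^2Bz^2-(2\beta-\beta^2)|q|^2\right].
\]
By Eq.\ \eqref{highd}, the $L^k$ norms of the two terms are $O(\psi/\sqrt d)$ and $O(\psi/d)$, and
\begin{align*}
\lambda\E\Delta&=\beta^2(1+B)|v|^2-2\beta\psi_B+O(\psi/d),\\
\lambda\E\Delta^2&=4\beta^2B^2Y^2|v|^2+O(\psi^2/\sqrt d),\qquad
\lambda\E|\Delta|^3=O(\psi^3/\sqrt d).
\end{align*}

Let $h(0)=0$ and $h'(s)=s\,u(s)$, where $u$ is smooth and is constant near $0$ and near $\infty$. Then $h''$ is bounded and $h'''$ has compact support. The second-order Taylor remainder of $h(\psi_B+\Delta)$ is at most $C|\Delta|^3/(1+\psi_B)$: for large $\psi_B$ it vanishes unless $|\Delta|\geq\psi_B/2$, and it is always $O(\Delta^2)$. The struck grain contributes $\lambda|v|\,\E h(\psi_B(\beta q))=O(|v|^5/d)$. Therefore
\begin{align}
(\T+L)h(\psi_B)={}&h'(\psi_B)\left[-2Av_xY-2\psi_B+|v|\left(\beta^2(1+B)|v|^2-2\beta\psi_B\right)\right]\nonumber\\
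&+2\beta^2B^2Y^2|v|^3h''(\psi_B)+O\!\left(|v|\psi^2/\sqrt d\right).
\label{expansion}
\end{align}
We bound the explicit terms for two choices of $B$ and $u$.

\emph{Small velocities.} Take $B=A_2^2$, so that $-2Av_xY\leq\psi_B$. Let $u$ be nonincreasing, equal to $1$ on $[0,s_*/2]$ and to $0$ beyond $s_*$, and call the resulting function $h_0$. Since $h_0''\leq u$, the explicit terms are at most $u\psi_B^2(-1+C|v|)$, with $C$ independent of $s_*$. Choose $s_*$ so that $C\sqrt{s_*}\leq1/2$, and put $s_0=s_*/4B$. As $\psi\leq\psi_B\leq2B\psi$, the explicit terms are at most
\begin{equation}
-\tfrac12\psi^2\one_{\psi\leq s_0}.
\label{small}
\end{equation}

\emph{Other velocities.} Take $B=1/2$ and $u=e^{-k}$ with $k$ nondecreasing, and call the resulting function $h_1$. Then $h_1''=h_1'(1/s-k')$. Using $Y^2|v|^2\leq\psi^2/2$ and $1/2\leq\beta\leq1$, the explicit terms are at most
\begin{equation}
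h_1'(\psi)\left[2A_2|v||Y|-2\psi-\tfrac18|v|\psi-\tfrac18k'(\psi)Y^2|v|^3\right].
\label{bracket}
\end{equation}
Where $2A_2|v||Y|\leq\psi+|v|\psi/16$, the bracket is at most $-\psi-|v|\psi/16$. Elsewhere we have both $2A_2|Y|>\psi/16$ and $2A_2|v||Y|>\psi$. Since $|Y|\leq\sqrt{2\psi}$, the first inequality gives $\psi<s_1=2048A_2^2$ and the second gives $Y^2|v|^3\geq c\psi^{5/2}$. We choose $k'$ so large on $[s_0,s_1]$ that the last term of the bracket dominates the first in this region. Then \eqref{bracket} is at most
\begin{equation}
-c(1+|v|)\psi^2+C\psi^2\one_{\psi\leq s_0}.
\label{large}
\end{equation}

With $C$ the constant in \eqref{large}, let $\phi=h_1(\psi)+2C\,h_0(\psi_{A_2^2})$. Equations \eqref{expansion}, \eqref{small} and \eqref{large} give
\[
(\T+L)\phi\leq\left(-c+C'/\sqrt d\right)(1+|v|)\psi^2 .
\]
For large $d$ this is negative at every $v\neq0$, so Eq.\ \eqref{cascade} forces $G=0$.
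\end{proof}

\subsection{A forbidden value of the mean speed}

\begin{lemma}
\label{lem2}
There are absolute constants $A_1\geq1$ and $d_1$ such that no steady state with $d\geq d_1$, $a\geq A_1\sqrt d$ and $d\ep^2\leq1$ has $m_1=1$.
\end{lemma}

\begin{proof}
Suppose that $m_1=1$ and $d\geq5$. All constants below are absolute. Let $\varrho=\phi(v-\beta q)-\phi(v)+\beta q\cdot\nabla\phi(v)$. By Eq.\ \eqref{q12} and the symmetry between $v$ and $w$, Eq.\ \eqref{W} reads
\begin{equation}
\mathcal R[\phi]\equiv\lambda\avv{|g|\,\E\varrho}=\beta\avv{|g|\,g\cdot\nabla\phi(v)}-\av{\T\phi+\ep^2\nabla^2\phi}.
\label{R}
\end{equation}
Put $\omega(x)=\min(x^3,\sqrt d\,x^2)$. We use two elementary facts.

(a) The function $(1+|\xi|^2)^{1/2}$ is convex, and uniformly so for $|\xi|\leq3$. For $|\xi|\leq2$, its first-order Taylor remainder with increment $\zeta$ is therefore at least $c\min(|\zeta|^2,|\zeta|)$.

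(b) Let $q_\perp$ be the part of $q$ orthogonal to $e_x$. Both $\lambda\E|q_\perp|^2$ and $\lambda\E z^2$ are at least $|g|^2/2$. By Eq.\ \eqref{highd} and the Paley--Zygmund inequality, each of $|q_\perp|$ and $|z|$ exceeds $c|g|/\sqrt d$ with probability at least $c$.

\emph{Step 1: the energy is bounded.} Take $\phi=(1+|v_\perp|^2)^{1/2}$, on which the shear does not act. It is convex and $|\nabla\phi|\leq1$, so Eq.\ \eqref{R} gives $\mathcal R\leq2m_2+1$. By (a) and (b), $\mathcal R\geq c\avv{\one_{|v|\leq2}\,\omega(|g|)}$. Since $F(|v|\leq2)\geq1/2$, we obtain
\[
\av{\omega(|v|)\one_{|v|\geq4}}\leq C(1+m_2).
\]
For $4\leq\Lambda\leq\sqrt d$ the left side is at least $\Lambda(m_2-\Lambda^2)$. Taking $\Lambda=2C+4$, which is allowed for large $d$, we find
\[
m_2\leq C,\qquad \avv{\omega(|g|)}\leq C .
\]
Now let $\phi$ depend only on $(v_x,Y)$, with first and second derivatives in these variables bounded by an absolute constant. Then $|\varrho|\leq C\min(|\zeta|^2,|\zeta|)$ with $\zeta=(q_x,z)$, and Eq.\ \eqref{highd} gives
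\begin{equation}
|\mathcal R[\phi]|\leq C\avv{\omega(|g|)}\leq C,\qquad \ep^2|\nabla^2\phi|\leq Cd\ep^2\leq C .
\label{Rbound}
\end{equation}

\emph{Step 2: $Y$ is bounded on average.} Take $\phi=\ell(Y)=(1+Y^2)^{1/2}$. Equations \eqref{R} and \eqref{Rbound} give
\[
\av{Y\ell'(Y)}+\tfrac\beta2\avv{|g|(Y-Y_*)[\ell'(Y)-\ell'(Y_*)]}\leq C .
\]
Both integrands are nonnegative, and the first term yields $\av{|Y|}\leq C$. In the second we keep only $|v|\geq8$, $|Y|\geq1$, $|w|\leq4$ and $YY_*\leq0$. There the integrand is at least $|v||Y|/3$. The conditions on $w$ have probability at least $3/8$, by Markov's inequality and evenness. Hence $\av{|v||Y|}\leq C$, and Eq.\ \eqref{nu} gives
\begin{equation}
\av{|Y|}+\avv{|g||Y-Y_*|}\leq C .
\label{Ybound}
\end{equation}

\emph{Step 3: the shear makes $Y$ small.} Take $\phi=-\ell'(Y)\arctan v_x$. The shear contributes $AY\ell'(Y)/(1+v_x^2)$ to $\T\phi$. All other terms of Eq.\ \eqref{R} are bounded, by Step 1 and Eq.\ \eqref{Ybound}. For $0<b<1$ it follows that
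\[
F(|Y|>b,\ |v_x|\leq4)\leq\frac{C}{Ab^2}.
\]
Since $F(|v_x|>4)\leq1/4$, we have $F(|Y|\leq b)\geq1/2$ as soon as $A\geq4C/b^2$.

\emph{Step 4: collisions prevent this.} Take $\phi=b\,\ell(Y/b)$, which is convex and has slope at most $1$. Equations \eqref{R} and \eqref{Ybound} give $\mathcal R\leq C$, with $C$ independent of $b$. For $|Y|\leq b$ and $\sqrt d\geq1/b$, facts (a) and (b) give
\[
\lambda|g|\,\E\varrho\geq c\min\left(\frac{|g|^3}{b},\sqrt d\,|g|^2\right)\geq\frac cb\left(|g|-\frac12\right).
\]
The average of $|g|$ over $w$ is $\nu(v)\geq m_1=1$. With Step 3, this yields $\mathcal R\geq c/(4b)$.

The two bounds on $\mathcal R$ are incompatible for a small absolute constant $b$. This choice of $b$ fixes $A_1$ and $d_1$.
\end{proof}

\subsection{Shape of the flow curve}

We can now prove Theorem \ref{th4}. Fix $d$ large enough for both lemmas and put $a'=A_2\sqrt d$. By Lemma \ref{lem1}, Theorem \ref{th3}(i) applies to $I=[0,a']$. For small $\ep$, this and Lemma \ref{lem2} show that no steady state lies on either of the segments
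\begin{equation}
\{0\leq a\leq a',\ m_1=\delta\},\qquad \{a\geq A_1\sqrt d,\ m_1=1\}.
\label{segments}
\end{equation}

Take a flow curve with $\bar a>\max(a',a_+,1/c_+)$, and let $\Sigma$ be its image in the quadrant with coordinates $(a,m_1)$. The set $\Sigma$ is connected. It contains a point with $a=0$ and $m_1<\delta$. By Theorem \ref{th2}, it also contains a point with $a=\bar a$ and $m_1>1$.

For $a_0\in[A_1\sqrt d,a']$, each of the closed regions
\[
\{a\leq a_0,\ m_1\leq\delta\},\qquad
\{m_1\leq\delta\}\cup\{a\geq a_0,\ m_1\leq1\},\qquad
\{a\leq a_0\}\cup\{m_1\leq1\}
\]
contains the first point but not the second. So $\Sigma$ meets the boundary of each region in the quadrant. The horizontal parts of these boundaries lie in the segments \eqref{segments}. Hence $\Sigma$ meets their vertical parts, which are the portions of the line $a=a_0$ with $m_1<\delta$, $\delta<m_1<1$ and $m_1>1$.

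The first of these states is quenched, and its viscosity is given by Eq.\ \eqref{quenched}. For the other two, Eq.\ \eqref{energy} gives $\eta^*\geq(\delta^2-d\ep^2)/(a^2\ep^2)$. \hfill$\square$

\section{Concluding remarks}
\label{sec6}

The exact results of Refs.\ \cite{GG19,GG24} concern two models of the hard-sphere suspension. Here the hard-sphere equation itself has been analyzed. In every dimension, including $d=3$, it has a connected flow curve along which all moments are finite. In the dilute limit the quenched branch reaches at least the first critical shear rate $a_c$ of the cascade, and no quenched state exists beyond $a_+$. The reduced viscosity therefore grows by a factor of at least order $\ep^{-2}$ within a bounded range of shear rates. The ignition threshold of order $\ep^{-1/3}$ implied by Eq.\ \eqref{model} is an artifact of the models and of Grad's closure. In high dimension the flow curve has been shown to fold, so discontinuous shear thickening is a property of the Boltzmann equation for hard spheres.

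Several questions remain open. First, we have not proved that several steady states coexist for $d=3$. Our method would require numerical control of both thresholds, and the constants $a_+$, $A_1$ and $d_0$ given by the proofs are far from optimal. Second, we expect that $\mathcal C$ consists of the single point $a_c$, but we have not proved it. Equation \eqref{cascade} is linear and contains no density, so it is well suited to a numerical study.

Finally, nothing has been said about stability or lifetimes. At very low density the grains that start the cascade are rare, and a finite system may stay close to Eq.\ \eqref{quenched} for a long time even when $a>a_+$. Our results thus need not conflict with the hysteresis seen in simulations \cite{TK95,HT19,HTG17}. They do suggest that the ignition point observed at very low density should depend on the number of grains and on the duration of the run.

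\appendix

\section{Construction of the flow curve}
\label{appA}

We use Browder's theorem \cite{B60} in the following form \cite{SS22}. Let $\mathcal X$ be a nonempty compact convex subset of a locally convex space, and let $\Phi:[0,\bar a]\times\mathcal X\to\mathcal X$ be continuous. Then the set $\{(a,F):\Phi(a,F)=F\}$ has a connected component that projects onto $[0,\bar a]$.

\emph{Approximate problem.} Let $M\geq d\ep^2$ be a constant to be chosen later. Let $\chi$ be continuous, with $0\leq\chi\leq1$, equal to $1$ on $[0,M/4]$ and to $0$ on $[M/2,\infty)$. For a large integer $j$, let $K_j$ be the operator $K$ with the factor $|g|$ replaced by $b_j=\min(|g|,j/2\lambda)$. Put $p_j=\lambda b_j/j\leq1/2$. Given an even probability measure $F$, define another one, $F^\sharp$, by
\[
\av{\phi}_{F^\sharp}=\avv{(1-p_j)\phi(v)+p_j\E\phi(v')}=\av\phi+\frac1{2j}\avv{K_j\phi}.
\]
Start the diffusion with generator $\T+\ep^2\nabla^2$ from $F^\sharp$, using the shear rate $\tilde a=a\chi(m_2(F))$. Let $\Phi=\Phi_j(a,F)$ be its law at an independent exponential time of mean $1/j$. Then
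\begin{equation}
\av{j\phi-\T\phi-\ep^2\nabla^2\phi}_\Phi=j\av\phi+\tfrac12\avv{K_j\phi}.
\label{resolvent}
\end{equation}
A fixed point thus satisfies Eq.\ \eqref{W} with $K_j$ and $\tilde a$ in place of $K$ and $a$.

\emph{Invariant sets.} Let $m_2(F)\leq M$. If $\tilde a=0$, Eq.\ \eqref{resolvent} gives $(j+2)m_2(\Phi)\leq jM+2d\ep^2$. Otherwise $m_2(F)\leq M/2$, and it gives $(j-\bar a)m_2(\Phi)\leq jM/2+2d\ep^2$. In both cases $m_2(\Phi)\leq M$ for large $j$.

For even $k\geq4$ we have $(\T+\ep^2\nabla^2)|v|^k\leq c_k|v|^k+C_k$, with $c_k=1+k\bar a/2$. Equation \eqref{povzner} gives
\[
\tfrac12\avv{K_j|v|^k}\leq-\lambda\kappa_k\avv{b_j|v|^k}+C_k\sqrt M\,m_k .
\]
For any $\Lambda$ and $j\geq2\lambda\Lambda$, we have $b_j\geq\Lambda$ when $|w|\leq\sqrt{2M}$ and $|v|\geq\Lambda+\sqrt{2M}$. The condition on $w$ has probability at least $1/2$, so $\avv{b_j|v|^k}\geq\Lambda m_k/2-C(\Lambda,k,M)$. Choosing $\Lambda$ large, we obtain constants $M_k$ and $j_k$ such that
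\[
(j-c_k)\,m_k(\Phi)\leq(j-c_k-1)\,m_k(F)+M_k\qquad\text{for } j\geq j_k .
\]
The bound $m_k\leq M_k$ is therefore preserved.

Let $\mathcal X$ be the set of even probability measures with $m_2\leq M$ and $m_4\leq M_4$. It is convex, and it is compact and metrizable in the weak topology. The moments of degree less than four are continuous on it. Let $\mathcal X_j\subset\mathcal X$ be defined by the further bounds $m_k\leq M_k$ for even $k\leq k_j$, where $k_j\to\infty$ so slowly that $\Phi_j$ maps $[0,\bar a]\times\mathcal X_j$ into $\mathcal X_j$. This map is continuous, because $K_j$ preserves bounded continuous functions and the linear diffusion depends continuously on its starting point and on $\tilde a$.

\emph{Passage to the limit.} Browder's theorem gives compact connected sets of fixed points that project onto $[0,\bar a]$. A subsequence converges in the Hausdorff metric of $[0,\bar a]\times\mathcal X$. The limit is again compact and connected, and it projects onto $[0,\bar a]$.

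Each point $(a,F)$ of the limit satisfies $m_k\leq M_k$ for all even $k$. For $\phi\in C_c^2$, the functions $K_j\phi$ converge locally uniformly to $K\phi$ and are bounded by $C(|v|+|w|)$. Hence $F$ is a steady state at the shear rate $\tilde a\leq\bar a$.

It remains to bound $m_2$ for these states independently of $M$. This is done by Eq.\ \eqref{upper} if $\alpha<1$, and in Appendix \ref{appB} if $\alpha=1$. Choosing $M$ larger than four times that bound gives $\tilde a=a$, which proves Theorem \ref{th1}.

\section{Bound on the temperature for elastic collisions}
\label{appB}

Let $\alpha=1$, and let $F$ be a fixed point of $\Phi_j(a,\cdot)$. It is a mixture of Gaussians whose covariance at time $t$ has determinant at least $c\min(t,1)^d$. So $F$ has a density, and $H(F)=\int F\ln F$ is finite. In a time $t$ the drift contracts volumes by $e^{-dt}$, while convolution with the noise lowers $H$. By convexity,
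\begin{equation}
H(F)\leq H(F^\sharp)+d/j .
\label{H1}
\end{equation}

Put $f=F(v)F(w)$ and $f'=F(v')F(w')$. For fixed $\sg$, an elastic collision is an involution that preserves $dv\,dw$, $|g|$ and $|g\cdot\sg|$. Both marginals of the density $\Pi=\E[(1-p_j)f+p_jf']$ therefore equal $F^\sharp$, so that $2H(F^\sharp)\leq H(\Pi)$. The second derivative of $x\ln x$ is at least $1/(f+f')$ between $f$ and $f'$. Hence
\[
H(\Pi)\leq2H(F)-\frac{\lambda}{4j}D,\qquad D=\iint b_j\,\E\,\frac{(f-f')^2}{f+f'}\,dv\,dw .
\]
Together with Eq.\ \eqref{H1}, this gives $D\leq8d/\lambda\leq16$.

By Eq.\ \eqref{q12}, the outgoing relative velocity $g'=g-2q$ satisfies $\E g_x'g_y'=(1-\kappa)g_xg_y$, with $\kappa=4d/[\lambda(d+3)]$. The Cauchy--Schwarz inequality then gives
\[
2\kappa\,|\av{v_xv_y}|=\left|\iint\E\,(f-f')\,g_xg_y\,dv\,dw\right|\leq\left(2D\,\avv{|g|^4/b_j}\right)^{1/2}.
\]
Since $|g|^4/b_j\leq|g|^3+2\lambda|g|^4/j$, the limit states of Appendix \ref{appA} satisfy $|\av{v_xv_y}|\leq Cm_3^{1/2}$, where $C$ depends only on $d$.

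Suppose that such a state has $m_2\geq1+\bar a^2+2d\ep^2$. Equation \eqref{moments} with $k=3$ gives $m_4\leq C\sqrt{m_2}\,m_3$. Combined with $m_3^2\leq m_2m_4$, this yields $m_3\leq Cm_2^{3/2}$. The energy balance \eqref{energy} now gives $m_2/2\leq C\bar a\,m_2^{3/4}$. In all cases, therefore,
\[
m_2\leq C\left(1+\bar a^4+\ep^2\right),
\]
with $C$ independent of $M$.

\end{document}
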